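\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\BB{\mathbb{B}}
\def\CC{\mathbb{C}}
\def\Der{\operatorname{Der}}
\def\Hom{\operatorname{Hom}}
\def\DR{\operatorname{DR}}
\def\im{\operatorname{im}}
\def\ldb{\mathopen{\{\!\!\{}} \def\rdb{\mathclose{\}\!\!\}}}
\def\la{\langle} \def\ra{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Inverting double quasi-Poisson brackets]{Inverting double quasi-Poisson brackets: a short proof of a theorem of Van den Bergh}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Van den Bergh's correspondence between
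non-degenerate Hamiltonian double quasi-Poisson algebras and
quasi-bisymplectic algebras. It rests on an algebra isomorphism between
differential forms and poly-vector fields which carries one
integrability condition to the other.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The quasi-Hamiltonian spaces of \cite{AMM} are the same thing as
non-degenerate Hamiltonian quasi-Poisson spaces \cite{AKM,BuCr}. In
\cite[Thm 7.1]{VdB2} Van den Bergh established the non-commutative
counterpart of this fact. On a smooth algebra $A$ with a chosen unit
$\Phi$, the non-degenerate double quasi-Poisson brackets $P$ with moment map
$\Phi$ correspond bijectively to the quasi-bisymplectic forms~$\omega$.

The only proof we know of is the original one, and later work such as
\cite{BCS} quotes the result from there. That proof constructs the
bijection from a doubly periodic diagram with bicartesian squares. It
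then compares the integrability conditions by evaluating them on
Hamiltonian vector fields. This step depends on two long computations
which are not reproduced \cite[Lemmas 7.8, 7.10]{VdB2}, and the
introduction of \cite{VdB2} calls it less satisfactory than its
``non-quasi'' analogue in \cite[App.\ A]{VdB1}.

Below we reprove the full theorem (see Theorem \ref{main}) with all
computations written out. Let $E$ be the gauge element of $A$ and put
$\theta=\Phi^{-1}d\Phi$. We add the symmetric tensor
$\frac12E\otimes E$ to $P$ and the symmetric tensor
$\frac12\theta\otimes\theta$ to $\omega$. The compatibility condition
then says that the resulting maps $\sigma$ and $\kappa$ are
inverse to each other, and this gives the bijection. Furthermore $\sigma$
extends to an algebra isomorphism from forms to poly-vector fields, and
modulo commutators
\[
\sigma(\omega)=-P,\qquad
\sigma\bigl(d\omega-\tfrac16\theta^3\bigr)
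=-\tfrac12\bigl(\{P,P\}-\tfrac16E^3\bigr).
\]
The second formula is obtained by applying a derivation to the first
(see Proposition \ref{identity}). It shows at once that the two
integrability conditions are equivalent.

As a by-product, the double quasi-Poisson cohomology of a
quasi-bisymplectic algebra is its de Rham cohomology (Corollary
\ref{cohomology}). The last section covers the base rings needed for
quivers.

Several ingredients come from earlier work. The map $\sigma$ and the
derivation $\partial$ of \S\ref{integrability} are non-commutative
versions of the anchor and the differential of the cotangent Lie
algebroid of Li-Bland and \v{S}evera \cite[Thm 1]{LS}, and the
commutative prototype of Proposition \ref{dictionary}(1) is
\cite[Thms 2, 3]{LS}. The same non-skew tensor is used in \cite{Sev},
where the descriptions of moduli spaces by bivectors and by two-forms
are compared. We therefore claim no novelty for the commutative version
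of the linear algebra below. Double brackets which are anti-symmetric
only up to an inner term occur for surface groups in \cite{MT}. The
idea of comparing integrability conditions through a multiplicative map
which sends the form to the bivector is familiar in the non-quasi case;
see \cite[App.\ A]{VdB1} and, in a derived setting, \cite{Pri}. What we
add is that, with $\sigma$ in the role of that map, this idea applies
directly to double quasi-Poisson brackets.

We take the definitions from \cite{VdB2}, correcting one misprinted
constant (see Remark \ref{constant}), but we use none of its results, nor
the commutative theorem. The only facts quoted without proof are the
basic properties of the double Schouten bracket listed in
\S\ref{schouten}.

\section{Preliminaries}
\subsection{Differential forms and vector fields}
Let $k$ be a field of characteristic zero. Unadorned tensor products
are over $k$, and we abbreviate an element $x$ of a tensor product to
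$x'\otimes x''$. In a graded algebra $[-,-]$ is the graded commutator
and $X\equiv Y$ means that $X-Y$ is a sum of graded commutators. Graded
homomorphisms and graded derivations respect $\equiv$.

We fix a \emph{smooth} $k$-algebra $A$. This means that $A$ is finitely
generated and that its bimodule of differentials $\Omega_A$ is
projective. The space $A\otimes A$ has an outer and an inner bimodule
structure:
\[
a(x\otimes y)b=ax\otimes yb,\qquad a\ast(x\otimes y)\ast b=xb\otimes ay.
\]
Let $D_A=\Der(A,A\otimes A)$ be the space of derivations for the outer
structure. It is a bimodule through the inner one, and it contains the
\emph{gauge element}
\[
E:a\mapsto a\otimes1-1\otimes a.
\]
The graded algebras of differential forms and of poly-vector fields are
$\Omega A=T_A\Omega_A$ and $DA=T_AD_A$. The former carries the
differential $d$, and $\DR(A)=\Omega A/[\Omega A,\Omega A]$ is the
Karoubi-de Rham complex.

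\subsection{The Schouten bracket}
\label{schouten}
The double Schouten bracket \cite[\S3.2]{VdB1} is a bilinear map
$\ldb-,-\rdb:DA\times DA\to DA\otimes DA$. It is determined by the
requirement that $\ldb X,-\rdb$ be a graded derivation of degree $|X|-1$
for the outer structure, together with
\[
\ldb X,Y\rdb=-(-1)^{(|X|-1)(|Y|-1)}\ldb Y,X\rdb^\circ,\qquad
\ldb a,b\rdb=0,\qquad \ldb\delta,a\rdb=\delta(a).
\]
Here $a,b\in A$, $\delta\in D_A$, and $(-)^\circ$ is the graded flip. Put
$\{X,Y\}=\ldb X,Y\rdb'\ldb X,Y\rdb''$, so that $\{X,-\}$ is a graded
derivation of $DA$. One has
\begin{gather*}
\{X,\{Y,Z\}\}=\{\{X,Y\},Z\}+(-1)^{(|X|-1)(|Y|-1)}\{Y,\{X,Z\}\},\\
\ldb E,X\rdb=X\otimes1-1\otimes X.
\end{gather*}
The first identity is the graded form of \cite[Prop.\ 1.4]{VdB1} and the
second is in \cite[\S3.3]{VdB1}. We need them only through the following
consequences, valid for any $P\in DA$ of degree two:
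\begin{equation}
\label{jacobi}
\{P,\{P,-\}\}=\tfrac12\{\{P,P\},-\},\qquad \{P,E\}=0.
\end{equation}

\section{Generalities about bimodules}
\subsection{Pairings}
In this section $M$, $N$ are finitely generated projective
$A$-bimodules. The dual $M^\vee$ consists of the bimodule maps
$f:M\to A\otimes A$ for the outer structure, with $A$ acting through the
inner structure. For $x\in M$ we write
\[
\la f,x\ra=f(x),\qquad \la x,f\ra=f(x)''\otimes f(x)'.
\]
The second pairing identifies $M$ with $M^{\vee\vee}$. Thus $\Omega_A$
and $D_A$ are each other's duals, with $\la\delta,da\ra=\delta(a)$.

The \emph{adjoint} $\alpha^*:N^\vee\to M^\vee$ of a bimodule map
$\alpha:M\to N$ is given by $\la\alpha x,f\ra=\la x,\alpha^*f\ra$. We have
$\alpha^{**}=\alpha$ and $(\alpha\beta)^*=\beta^*\alpha^*$, and $\alpha$
is injective if $\alpha^*$ is surjective. A map between $M$ and
$M^\vee$ is \emph{anti-symmetric} if $\alpha^*=-\alpha$.

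Let $F=A\xi A$ be the free bimodule on one generator $\xi$, identified
with its dual by $\la\xi,\xi\ra=1\otimes1$. If $\lambda:F\to M$ sends
$\xi$ to $x$ then
\begin{equation}
\label{adjoint}
\lambda^*(f)=\la f,x\ra''\,\xi\,\la f,x\ra'.
\end{equation}

By projectivity there are \emph{dual bases}, i.e.\ finitely many
$m_i\in M$, $f_i\in M^\vee$ with
\[
x=\sum_i\la f_i,x\ra'm_i\la f_i,x\ra'',\qquad
f=\sum_i\la m_i,f\ra'f_i\la m_i,f\ra''
\]
for all $x\in M$, $f\in M^\vee$. (The second formula follows from the
first by pairing with~$x$.) Let $R$ be a graded algebra with $R_0=A$,
let $r\in R$ and let $\alpha:M\to R$ be a bimodule map. Moving the last
factor to the front we get
\begin{equation}
\label{trace}
\sum_i\alpha(m_i)\,\la f_i,x\ra''\,r\,\la f_i,x\ra'\equiv\alpha(x)\,r.
\end{equation}

\subsection{Contractions}
For $f\in M^\vee$ the reduced contraction \cite{CBEG} is the operator on
$T_AM$ given by
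\begin{equation}
\label{contraction}
\imath_f(x_1\cdots x_n)=\sum_{j=1}^n(-1)^{(j-1)(n-1)}
\la f,x_j\ra''\,x_{j+1}\cdots x_nx_1\cdots x_{j-1}\,\la f,x_j\ra'.
\end{equation}
The formula shows that $\imath_f$ kills graded commutators and that
$\imath(X):f\mapsto\imath_fX$ is a bimodule map. The next lemma is
standard (cf.\ \cite[\S3.1]{VdB2}).

\begin{lemma}
\label{euler}
\begin{enumerate}
\item If $X\in T_AM$ has degree $n$ then $\sum_im_i\,\imath_{f_i}X\equiv nX$.
\item $X\mapsto\imath(X)$ is a bijection from $(T_AM/[T_AM,T_AM])_2$ to
the set of anti-symmetric maps $M^\vee\to M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{trace} each of the $n$ terms in \eqref{contraction}
contributes $X$. This gives (1). For any bimodule map
$\gamma:M^\vee\to M$ we have
\begin{align*}
\imath_f\Bigl(\sum_im_i\gamma(f_i)\Bigr)
&=\sum_i\la m_i,f\ra'\gamma(f_i)\la m_i,f\ra''
-\sum_i\la f_i,\gamma^*f\ra'm_i\la f_i,\gamma^*f\ra''\\
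&=(\gamma-\gamma^*)(f).
\end{align*}
Together with (1) this shows that $\imath(X)$ is anti-symmetric, and
that $\gamma\mapsto\frac12\sum_im_i\gamma(f_i)$ is the required inverse.
\end{proof}

We record two formulas for $M=D_A$. If $X\in DA$ has degree $n$ and
$a\in A$ then
\begin{equation}
\label{onfunctions}
\{X,a\}=(-1)^{n-1}\imath_{da}X,\qquad \imath_{da}(E^3)=3[a,E^2].
\end{equation}
The second is a special case of \eqref{contraction}. For the first, apply
the anti-symmetry rule of \S\ref{schouten} to
\[
\ldb a,\delta_1\cdots\delta_n\rdb=-\sum_j(-1)^{j-1}
\delta_1\cdots\delta_{j-1}\delta_j(a)''\otimes
\delta_j(a)'\delta_{j+1}\cdots\delta_n
\]
and multiply the two tensor factors.

\subsection{Adding a symmetric part}
The following lemma will be applied once to bivector fields and once to
two-forms.

\begin{lemma}
\label{inversion}
Let $\lambda:F\to M$ and $\mu:F\to M^\vee$ be bimodule maps such that
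$\mu^*\lambda=1-v$ with $v$ invertible. Let $\gamma:M\to M^\vee$ be
anti-symmetric and put $\gamma_+=\gamma+\frac12\mu\mu^*$.
\begin{enumerate}
\item $\gamma\lambda=\frac12\mu(1+v)$ if and only if $\gamma_+\lambda=\mu$.
\item Assume $\gamma_+\lambda=\mu$. Then $\im\gamma+\im\mu=M^\vee$ if and
only if $\gamma_+$ is invertible.
\item If $\gamma_+\lambda=\mu$ and $\gamma_+$ is invertible then
$\gamma_+^{-1}-\frac12\lambda\lambda^*$ is anti-symmetric.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds since $\gamma_+\lambda=\gamma\lambda+\frac12\mu(1-v)$.

For (2) note that $\gamma_++\gamma_+^*=\mu\mu^*$, whence
$\gamma_+^*\lambda=-\mu v$. So the images of $\gamma_+$ and $\gamma_+^*$
both contain $\im\mu$. As these two maps are $\pm\gamma+\frac12\mu\mu^*$ we get
\[
\im\gamma_+=\im\gamma+\im\mu=\im\gamma_+^*.
\]
If this is all of $M^\vee$ then $\gamma_+$ is surjective, and it is
injective because its adjoint is surjective. The converse is clear.

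For (3) put $\beta=\gamma_+^{-1}$. Then $\beta\mu=\lambda$ and
\[
\beta+\beta^*=\beta(\gamma_+^*+\gamma_+)\beta^*=\beta\mu\mu^*\beta^*
=\lambda\lambda^*.\qedhere
\]
\end{proof}

\section{Double quasi-Poisson algebras and quasi-bisymplectic algebras}
\label{axioms}
Fix a unit $\Phi\in A$ and put $\theta=\Phi^{-1}d\Phi$. An element
$P\in(DA/[DA,DA])_2$ makes $A$ into a \emph{non-degenerate Hamiltonian
double quasi-Poisson algebra} if
\begin{enumerate}
\item[($\PP$1)] $\{P,P\}\equiv\frac16E^3$;
\item[($\PP$2)] $\imath(P)(d\Phi)=\frac12(\Phi E+E\Phi)$;
\item[($\PP$3)] $\im\imath(P)+AEA=D_A$.
\end{enumerate}
Here $\imath(P)(da)$ is the Hamiltonian vector field $\ldb a,-\rdb_P$ of
the double bracket attached to $P$, so ($\PP$2) is the usual moment map
condition.

An element $\omega\in\DR^2(A)$ makes $A$ into a \emph{quasi-bisymplectic
algebra} if
\begin{enumerate}
\item[($\BB$1)] $d\omega\equiv\frac16\theta^3$;
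\item[($\BB$2)] $\imath(\omega)(E)=\frac12(\Phi^{-1}d\Phi+d\Phi\cdot\Phi^{-1})$;
\item[($\BB$3)] $\im\imath(\omega)+A\,d\Phi\,A=\Omega_A$.
\end{enumerate}
Finally $P$ and $\omega$ are \emph{compatible} if for every $\delta\in D_A$
\begin{equation}
\label{C}\tag{$\CC$}
\imath(P)\imath(\omega)(\delta)=\delta-\tfrac14\,
\delta(\Phi)''(E\Phi^{-1}-\Phi^{-1}E)\delta(\Phi)'.
\end{equation}

\begin{remark}
\label{constant}
The constant $\frac16$ in ($\PP$1) is that of the original definition
\cite[\S1]{VdB1}. In \cite[\S5]{VdB2} it is printed as $\frac1{12}$. The
latter is the constant for the triple bracket, which corresponds to
$\frac12\{P,P\}$, and this is how it is used in the proof of
\cite[Prop.\ 5.4]{VdB2}. Example \ref{example} shows that the theorem
below holds with no constant other than $\frac16$.
\end{remark}

\section{Compatibility}
This section is devoted to the proof of the following result.

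\begin{theorem}[{\cite[Thm 7.1]{VdB2}}]
\label{main}
Let $A$ be a smooth algebra and let $\Phi\in A$ be a unit.
\begin{enumerate}
\item If $P\in(DA/[DA,DA])_2$ satisfies $(\PP2)$ and $(\PP3)$ then
exactly one $\omega\in\DR^2(A)$ satisfies $(\BB2)$, $(\BB3)$ and \eqref{C}.
\item If $\omega\in\DR^2(A)$ satisfies $(\BB2)$ and $(\BB3)$ then
exactly one $P\in(DA/[DA,DA])_2$ satisfies $(\PP2)$, $(\PP3)$ and \eqref{C}.
\item For such a pair $(P,\omega)$, condition $(\PP1)$ holds if and only
if $(\BB1)$ does.
\end{enumerate}
\end{theorem}

\subsection{The correspondence}
Define bimodule maps $\rho:F\to D_A$, $\tau:F\to\Omega_A$ and an
automorphism $u$ of $F$ by
\[
\rho(\xi)=E,\qquad\tau(\xi)=\theta,\qquad u(\xi)=\Phi\xi\Phi^{-1}.
\]
By \eqref{adjoint} we have
\begin{equation}
\label{adjoints}
\rho^*(da)=a\xi-\xi a,\qquad
\tau^*(\delta)=\delta(\Phi)''\,\xi\,\Phi^{-1}\delta(\Phi)'.
\end{equation}
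Hence $\rho^*\tau=1-u^{-1}$ and $\tau^*\rho=1-u$. In particular
$u^*=u^{-1}$. To $P$ and $\omega$ we associate
\[
\sigma=\imath(P)+\tfrac12\rho\rho^*:\Omega_A\to D_A,\qquad
\kappa=\imath(\omega)+\tfrac12\tau\tau^*:D_A\to\Omega_A.
\]
These are the maps $\gamma_+$ of Lemma \ref{inversion} for
\[
(\lambda,\mu,v,\gamma)=(\tau,\rho,u^{-1},\imath(P))
\qquad\text{and}\qquad
(\lambda,\mu,v,\gamma)=(\rho,\tau,u,\imath(\omega)).
\]

\begin{proposition}
\label{dictionary}
\begin{enumerate}
\item $(\PP2)$ is equivalent to $\sigma(\theta)=E$. When it holds,
$(\PP3)$ is equivalent to the invertibility of $\sigma$.
\item $(\BB2)$ is equivalent to $\kappa(E)=\theta$. When it holds,
$(\BB3)$ is equivalent to the invertibility of $\kappa$.
\item When $(\PP2)$ and $(\BB2)$ hold, \eqref{C} is equivalent to
$\sigma\kappa=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Conditions ($\PP$2) and ($\BB$2) can be written as
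\[
\imath(P)\tau=\tfrac12\rho(1+u^{-1}),\qquad
\imath(\omega)\rho=\tfrac12\tau(1+u),
\]
and we have $\im\rho=AEA$, $\im\tau=A\,d\Phi\,A$. So (1) and (2) follow
from Lemma \ref{inversion}. The adjoint of ($\BB$2) reads
$\rho^*\imath(\omega)=-\frac12(1+u^{-1})\tau^*$. With $\sigma\tau=\rho$
this yields
\begin{equation}
\label{product}
\sigma\kappa=\sigma\imath(\omega)+\tfrac12\rho\tau^*
=\imath(P)\imath(\omega)+\tfrac14\rho(1-u^{-1})\tau^*.
\end{equation}
By \eqref{adjoints} the map $\rho(1-u^{-1})\tau^*$ sends $\delta$ to
$\delta(\Phi)''(E\Phi^{-1}-\Phi^{-1}E)\delta(\Phi)'$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)(2)]
Let $P$ satisfy ($\PP$2) and ($\PP$3), so that $\sigma$ is invertible
and $\sigma^{-1}(E)=\theta$. By Proposition \ref{dictionary} the three
conditions on $\omega$ together amount to $\kappa=\sigma^{-1}$, that is,
\[
\imath(\omega)=\sigma^{-1}-\tfrac12\tau\tau^*.
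\]
The right hand side is anti-symmetric by Lemma \ref{inversion}(3), so by
Lemma \ref{euler}(2) there is exactly one solution $\omega$. Likewise, if
$\omega$ satisfies ($\BB$2) and ($\BB$3) then the three conditions on $P$
amount to $\imath(P)=\kappa^{-1}-\frac12\rho\rho^*$, and the same two
lemmas apply.
\end{proof}

\subsection{Integrability}
\label{integrability}
Let $P$ satisfy ($\PP$2), and choose a representative of it in $DA$. We
extend $\sigma$ to a homomorphism of graded algebras $\sigma:\Omega A\to DA$
which is the identity on $A$. Put
\[
\partial=-\{P,-\}-\tfrac12[E,-],\qquad
J=\tfrac12\bigl(\{P,P\}-\tfrac16E^3\bigr),\qquad \nu=\imath(J).
\]
Thus $\partial$ is a derivation of degree one of $DA$, and $\nu$ is a
bimodule map from $\Omega_A$ to the degree two part of $DA$.

\begin{lemma}
\label{derivation}
For $a\in A$ we have $\partial a=\sigma(da)$ and $\partial^2a=\nu(da)$.
Moreover $\nu(\theta)=0$.
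\end{lemma}
\begin{proof}
By \eqref{onfunctions} and \eqref{adjoints},
$\partial a=\imath_{da}P+\frac12(aE-Ea)=\sigma(da)$. Since $\{P,E\}=0$, the
derivations $\{P,-\}$ and $[E,-]$ anti-commute. Hence \eqref{jacobi} and
\eqref{onfunctions} give
\[
\partial^2a=\tfrac12\{\{P,P\},a\}+\tfrac14[E^2,a]
=\tfrac12\imath_{da}\{P,P\}-\tfrac1{12}\imath_{da}(E^3)=\nu(da).
\]
Finally $\partial\Phi=\Phi\sigma(\theta)=\Phi E$ and $\partial E=-E^2$, so
$\nu(d\Phi)=\partial(\Phi E)=\Phi E^2-\Phi E^2=0$.
\end{proof}

\begin{proposition}
\label{identity}
If $P$ and $\omega$ satisfy $(\PP2)$, $(\BB2)$ and \eqref{C} then
\[
\sigma(\omega)\equiv-P,\qquad
\sigma\bigl(d\omega-\tfrac16\theta^3\bigr)\equiv-J.
\]
\end{proposition}
\begin{proof}
Suppressing a summation sign, write $\omega=a\,db\,dc=\eta\zeta$ with
$\eta=a\,db$ and $\zeta=dc$. Let $q_i\in\Omega_A$, $\delta_i\in D_A$ be dual
bases. Since $\sigma\kappa=1$, the first equality in \eqref{product} says
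$\sigma\imath(\omega)=1-\frac12\rho\tau^*$. We evaluate this on $\delta_i$,
using \eqref{contraction} and \eqref{adjoint}:
\[
\la\delta_i,\eta\ra''\sigma(\zeta)\la\delta_i,\eta\ra'
-\la\delta_i,\zeta\ra''\sigma(\eta)\la\delta_i,\zeta\ra'
=\delta_i-\tfrac12\la\delta_i,\theta\ra''E\la\delta_i,\theta\ra'.
\]
Let $\alpha:\Omega_A\to DA$ be any bimodule map. Multiply on the left by
$\alpha(q_i)$ and sum over $i$. By \eqref{trace} the result is
\begin{equation}
\label{key}
\alpha(\eta)\sigma(\zeta)-\alpha(\zeta)\sigma(\eta)
\equiv\sum_i\alpha(q_i)\delta_i-\tfrac12\alpha(\theta)E.
\end{equation}

First take $\alpha=\sigma$. Note that
$\sigma(\theta)E=E^2=\frac12[E,E]\equiv0$, and that
$\sum_i\delta_i\,\rho\rho^*(q_i)\equiv E^2\equiv 0$ by \eqref{adjoint} and
\eqref{trace}. So \eqref{key} and Lemma \ref{euler}(1) give
\[
2\sigma(\omega)\equiv\sum_i\sigma(q_i)\delta_i
\equiv-\sum_i\delta_i\,\imath_{q_i}P\equiv-2P.
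\]
This is the first formula. Applying $\partial$ to it we obtain
\begin{equation}
\label{first}
\partial\sigma(\omega)\equiv\{P,P\}.
\end{equation}

On the other hand $\sigma(\omega)=a\,\partial b\,\partial c$ by Lemma
\ref{derivation}, and hence
\begin{align*}
\partial\sigma(\omega)
&=\partial a\,\partial b\,\partial c+a\,\partial^2b\,\partial c
-a\,\partial b\,\partial^2c\\
&\equiv\sigma(d\omega)+\nu(\eta)\sigma(\zeta)-\nu(\zeta)\sigma(\eta).
\end{align*}
Now take $\alpha=\nu$ in \eqref{key}. As $\nu(\theta)=0$, Lemma
\ref{euler}(1) gives
\begin{equation}
\label{second}
\partial\sigma(\omega)\equiv\sigma(d\omega)+\sum_i\delta_i\,\imath_{q_i}J
\equiv\sigma(d\omega)+3J.
\end{equation}
Comparing \eqref{first} with \eqref{second} and using
$\sigma(\theta^3)=E^3$, we find
\[
\sigma\bigl(d\omega-\tfrac16\theta^3\bigr)
\equiv\{P,P\}-\tfrac16E^3-3J=2J-3J=-J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
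By Proposition \ref{dictionary}(1), $\sigma:\Omega A\to DA$ is an
isomorphism of graded algebras, so it induces an isomorphism modulo
commutators. By Proposition \ref{identity} we therefore have
$d\omega\equiv\frac16\theta^3$ if and only if $J\equiv0$.
\end{proof}

The cohomology of the complex $(DA/[DA,DA],\{P,-\})$ of a double
quasi-Poisson bracket is considered in \cite[Def.\ 5.12]{FV}. In the
non-degenerate Hamiltonian case the proof above computes it.

\begin{corollary}
\label{cohomology}
If $P$ satisfies $(\PP1)$, $(\PP2)$ and $(\PP3)$ then
$\sigma:(\Omega A,d)\to(DA,\partial)$ is an isomorphism of differential
graded algebras. It identifies $H^*(\DR(A))$ with the cohomology of
$(DA/[DA,DA],\{P,-\})$.
\end{corollary}
\begin{proof}
Since $\nu=0$, Lemma \ref{derivation} shows that $\sigma d$ and
$\partial\sigma$ agree on the generators $a$ and $da$, and hence
everywhere. Modulo commutators $\partial$ equals $-\{P,-\}$.
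\end{proof}

\begin{example}
\label{example}
Let $A=k^3$, with primitive idempotents $e_1,e_2,e_3$, and let
$\Phi=\sum_it_ie_i$ with distinct $t_i\in k^*$. All double derivations of $A$
are inner, and the $E_{ij}=e_iEe_j$ with $i\ne j$ form a basis of $D_A$.
From $E_{ij}(\Phi)=(t_j-t_i)e_j\otimes e_i$ we see that
\[
P=-\frac12\sum_{i<j}\frac{t_i+t_j}{t_i-t_j}\,E_{ij}E_{ji}
\]
satisfies ($\PP$2), and ($\PP$3) is automatic. As $\theta$ generates
$\Omega_A$, Lemmas \ref{derivation} and \ref{euler}(1) give $J\equiv0$. So
($\PP$1) holds and the corresponding $\omega$ satisfies ($\BB$1). Here $DA$
is a path algebra and
\[
E^3\equiv3(E_{12}E_{23}E_{31}+E_{13}E_{32}E_{21})\not\equiv0.
\]
Hence the constant in ($\PP$1) cannot be changed.
\end{example}

\section{More general base rings}
For quivers one works over $B=ke_1\oplus\cdots\oplus ke_n$, where the
$e_s$ are orthogonal idempotents (see \cite[\S8.1]{VdB2}). Then $A$ is a
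finitely generated $B$-algebra with $\Omega_{A/B}$ projective, and
$\Omega_A$, $D_A$ are replaced by $\Omega_{A/B}$ and its dual
$\Der_B(A,A\otimes A)$. The unit $\Phi$ commutes with $B$, and so does the
gauge element, which now satisfies \cite[\S3.3]{VdB1}
\[
E(a)=\sum_s(ae_s\otimes e_s-e_s\otimes e_sa),\qquad
\ldb E,X\rdb=\sum_s(Xe_s\otimes e_s-e_s\otimes e_sX).
\]
Thus \eqref{jacobi} and \eqref{onfunctions} remain true.

Theorem \ref{main} holds in this setting, and only the definition of $F$
has to be adapted. We take the projective bimodule
\[
F=A\otimes_BA\cong\bigoplus_sAe_s\otimes e_sA,\qquad \xi=1\otimes_B1,
\]
which is self-dual for $\la\xi,\xi\ra=\sum_se_s\otimes e_s$. Bimodule maps
$F\to M$ correspond to elements $x\in M$ commuting with $B$, so $\rho$,
$\tau$ and $u$ are defined as before. For such $x$ we have
\[
\bigl\la\xi,\la x,f\ra'\,\xi\,\la x,f\ra''\bigr\ra
=\sum_se_s\ast\la x,f\ra\ast e_s=\sum_s\la e_sxe_s,f\ra=\la x,f\ra.
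\]
This proves \eqref{adjoint}, and hence \eqref{adjoints}. The rest of the
proof is unchanged.

\end{document}
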